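\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\E}{\mathbb E}

\title{The aperiodic set of the square--rectangle exchange.\\ Hausdorff dimension and Hausdorff measure for every irrational parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

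\begin{document}
\maketitle

\begin{abstract}
B\'edaride and Bertazzon studied a family of piecewise isometries whose aperiodic set has, for almost every parameter, a Hausdorff dimension $\bs\in[1.07,1.55]$. We find the Hausdorff dimension, the packing dimension and an exact Hausdorff gauge of this set for every irrational parameter. The dimensions fill exactly the interval $[1,\ln(2+\sqrt5)/\ln(1+\sqrt2)]$, and we determine the Hausdorff dimension of each level set of parameters. We also prove that $1.285<\bs<1.290$, and that the $\bs$-dimensional measure vanishes for almost every parameter.
\end{abstract}

\section{Introduction}

\subsection{Background}
In many planar piecewise isometries the periodic cells have full area, and the interesting dynamics takes place on the fractal set that they leave out. For a self-similar map, such as the example of Adler, Kitchens and Tresser \cite{AKT}, the dimension of this set is read from one matrix. Renormalizable families have been studied by Hooper \cite{H1,H2}, Schwartz \cite{Sch}, and Lowenstein and Vivaldi \cite{LV}. In a family the pieces can degenerate during the renormalization, which makes the dimension harder to find.

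B\'edaride and Bertazzon \cite{BB} considered a family of maps $T_\omega$ which exchange a square and a rectangle. Their main theorem states that the aperiodic set $\K_\omega$ has the same Hausdorff dimension $\bs$ for almost all $\omega$. They obtain $1.07\le\bs\le1.55$, and they compute the dimension at the fixed points of the renormalization. One of these values is
\[
d^*=\frac{\ln(2+\sqrt5)}{\ln(1+\sqrt2)}=1.6379\ldots,
\]
which is also the dimension of the Fibonacci snowflake of \cite{BBLM}. We know of no later improvement of these results. Here we treat all irrational parameters. The only result of \cite{BB} that we use is the induction scheme.

\subsection{An informal description of the method}
Let $q_j$ be the denominators of the convergents of the width of the rectangle. The main observation is that, between the scales $1/q_j$ and $1/q_{j+1}$, the set $\K_\omega$ looks locally like a bounded number of straight segments, however large $q_{j+1}/q_j$ may be. The segments are counted by a second continued fraction, obtained from the first by an automaton with three states. Questions about the size of $\K_\omega$ then become comparisons between two continued fractions.

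\subsection{Outline}
Section \ref{s:def} contains the definitions and the results. In Section \ref{s:ind} we recall the induction and locate its pieces. In Section \ref{s:ren} we relate it to the automaton and compare the two continued fractions. Section \ref{s:meas} introduces a measure on $\K_\omega$, which Section \ref{s:dim} estimates on every ball. Section \ref{s:par} deals with the dependence on the parameter, and Section \ref{s:num} with the value of $\bs$. The Appendix states the facts we need on Gibbs measures.

\section{Definition of the dynamical system and results}\label{s:def}

\subsection{Definition of the dynamical system}
Throughout, $\omega=(\theta,\eps)$ with $\theta\in\,]0,1[$ irrational and $\eps=\pm1$. Put $\cC=[0,1]^2$, $\cR_\theta=[1,1+\theta]\times[0,1]$ and $\cX_\theta=\cC\cup\cR_\theta$. With $f_{-1}(x)=x$ and $f_1(x)=1-x$, the map of \cite{BB} is
\[
T_\omega(x,y)=\begin{cases}(1+\theta-y,f_\eps(x))&\text{in the interior of }\cC,\\ (x-1,1-y)&\text{in the interior of }\cR_\theta.\end{cases}
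\]
Let $\cX_\omega$ be the set of points whose forward orbit is defined. Its complement in $\cX_\theta$ is a countable union of segments. Let $\mathcal I_\omega(n)$ be the set of points whose itinerary through the two pieces is periodic, with period at most $n$. The {\bf aperiodic set} is
\[
\K_\omega=\bigcap_{n}\overline{\cX_\omega\setminus\mathcal I_\omega(n)} .
\]

We denote by $H^\psi$ the Hausdorff measure with gauge $\psi$, and by $H^d$ the one with gauge $r^d$. We write $X\asymp Y$ if $X\le CY$ and $Y\le CX$ for an absolute constant $C$.

\subsection{An automaton}
The automaton has three states $\sA,\sB,\sC$. In state $v$ it reads an integer $c\ge1$, writes an integer $o(v,c)$ and moves to the state $v\cdot c$:
\[
\begin{array}{|c|cc|c|cc|}\hline
v&\sA&\sA&\sB&\sC&\sC\\
c&\text{even}&\text{odd}&\text{any}&\text{even}&\text{odd}\\\hline
o(v,c)&2c&2c-1&c&2c&2c+1\\
v\cdot c&\sA&\sB&\sC&\sB&\sA\\\hline
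\end{array}
\]
Note that each digit $c$ permutes the states. Given a state $v_0$ and an irrational $x=[0;c_1,c_2,\dots]$, put
\[
v_j=v_{j-1}\cdot c_j,\qquad \hat c_j=o(v_{j-1},c_j),\qquad h_{v_0}(x)=[0;\hat c_1,\hat c_2,\dots].
\]
The two sequences of denominators are given by $q_{-1}=\hat q_{-1}=0$, $q_0=\hat q_0=1$ and
\[
q_j=c_jq_{j-1}+q_{j-2},\qquad \hat q_j=\hat c_j\hat q_{j-1}+\hat q_{j-2}.
\]

\begin{definition}
For $\omega=(\theta,\eps)$ we take $x=\theta$, with $v_0=\sA$ if $\eps=-1$ and $v_0=\sB$ if $\eps=1$. The {\bf gauge} $g_\omega$ is the continuous function on $[0,1]$ which satisfies $g_\omega(1/q_j)=1/\hat q_j$ for $j\ge0$ and is affine between these points.
\end{definition}

\subsection{Results of the paper}

\begin{theorem}\label{t:all}
For every $\omega$ we have $H^{g_\omega}(\K_\omega)\asymp1$. The normalized restriction $\mu$ of $H^{g_\omega}$ to $\K_\omega$ is $T_\omega$-invariant, and
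\begin{equation}\label{e:balls}
\mu(B(z,r))\asymp g_\omega(r)\qquad\text{for all }z\in\K_\omega,\ 0<r\le1 .
\end{equation}
The Hausdorff, packing and box dimensions are
\[
\dim_H\K_\omega=\underline{\dim}_B\K_\omega=\liminf_j\frac{\ln\hat q_j}{\ln q_j},\qquad
\dim_P\K_\omega=\overline{\dim}_B\K_\omega=\limsup_j\frac{\ln\hat q_j}{\ln q_j}.
\]
\end{theorem}

\begin{theorem}\label{t:spec}
For every $\omega$ we have $1\le\dim_H\K_\omega\le\dim_P\K_\omega\le d^*$. Conversely, let $\eps=\pm1$ and $1\le d_1\le d_2\le d^*$. Then the set
\[
\{\theta:\ \dim_H\K_{(\theta,\eps)}=d_1,\ \dim_P\K_{(\theta,\eps)}=d_2\}
\]
is dense and has Hausdorff dimension $\min(\Delta(d_1),\Delta(d_2))$, where $\Delta$ is given by \eqref{e:Delta}. The set $\{\theta:\dim_H\K_{(\theta,\eps)}=d_1\}$ has dimension $\Delta(d_1)$.

The function $\Delta$ is continuous and strictly concave on $[1,d^*]$, and real analytic in the interior. It satisfies $\Delta(1)=1/2$, $\max\Delta=1$ and $\Delta(d^*)=0$.
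\end{theorem}

In particular the exceptional set in the theorem of \cite{BB} has Hausdorff dimension one.

\begin{theorem}\label{t:ae}
For almost every $\omega$, both dimensions of $\K_\omega$ are equal to
\[
\bs=-\frac4{\pi^2}\int_0^1\ln\big(h_\sA(x)h_\sB(x)h_\sC(x)\big)\frac{dx}{1+x},\qquad\text{and}\qquad 1.285<\bs<1.290 .
\]
Let $\psi_\kappa(r)=r^{\bs}\exp\big(\kappa\sqrt{\ln(1/r)\ln\ln\ln(1/r)}\,\big)$. There is $\kappa_0>0$ such that, for almost every $\omega$, the measure $H^{\psi_\kappa}(\K_\omega)$ is zero if $\kappa<\kappa_0$ and infinite if $\kappa>\kappa_0$. In particular $H^{\bs}(\K_\omega)=0$.
\end{theorem}

We do not know a closed form for $\bs$.

\section{Induction}\label{s:ind}

\subsection{The induction scheme}
Put $\xi=f_\eps(\theta)$, $n=\lfloor1/\xi\rfloor$ and $S\omega=(\theta',\eps')=(1/\xi-n,(-1)^{n+1})$. Define a similarity of ratio $\xi$ by
\[
\chi_\omega(x,y)=(\theta y,\theta x)\ \text{ if }\eps=-1,\qquad \chi_\omega(x,y)=(\xi x,\theta+\xi y)\ \text{ if }\eps=1 .
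\]
We write $T=T_\omega$, $S^k\omega=\omega_k=(\theta_k,\eps_k)$ and $\chi^{(k)}=\chi_{\omega_0}\circ\dots\circ\chi_{\omega_{k-1}}$.

\begin{proposition}[{\cite[Section 3]{BB}}]\label{p:BB}
The first return map of $T$ to $\chi_\omega(\cX_{\theta'})$ is $\chi_\omega T_{S\omega}\chi_\omega^{-1}$. The return time is $3$ on $\chi_\omega(\cR_{\theta'})$. On $\chi_\omega(\cC)$ it is $3n-1$ if $\eps=-1$, and $3n-2$ if $\eps=1$.

After $k$ steps one obtains two towers, with bases $\chi^{(k)}(\cC)$ and $\chi^{(k)}(\cR_{\theta_k})$, whose floors have disjoint interiors. If $F_k$ is the union of the closed floors, then $\K_\omega=\bigcap_kF_k$.
\end{proposition}

We call these closed floors the {\bf tiles of level $k$}. There are squares and rectangles. Each tile is the image of $\cC$ or $\cR_{\theta_k}$ by a similarity $T^i\chi^{(k)}$, extended by continuity, which we call its {\bf chart}. Read in the chart, the tiles of level $k+1$ inside it are the tiles of level one of $\omega_k$ inside $\cC$ or $\cR_{\theta_k}$.

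Let $C_i=T^i\chi_\omega(\cC)$ and $R_i=T^i\chi_\omega(\cR_{\theta'})$ be the tiles of level one. If $\eps=-1$, then $T^3(x,y)=(\theta-x,y-\theta)$ on $]0,\theta[\times]\theta,1[$. If $\eps=1$, then $T^3(x,y)=(x-\xi,1+\theta-y)$ on $]\xi,1[\times]\theta,1[$. It follows that the tiles fill three {\bf strips} of width $\xi$, in the following order.
\begin{equation}\label{e:strips}
\begin{array}{|c|ll|l|}\hline
&[0,\theta]\times[0,1]&\text{from the bottom}&C_0,\ R_0,\ C_{3n-4},\dots,C_5,C_2\\
\eps=-1&[0,1]\times[0,\theta]&\text{from the left}&C_0,C_3,\dots,C_{3n-3},\ R_1\\
&[1,1+\theta]\times[0,1]&\text{from the bottom}&C_1,C_4,\dots,C_{3n-2},\ R_2\\\hline
&[0,1]\times[\theta,1]&\text{from the left}&C_0,\ R_0,\ C_{3n-5},\dots,C_4,C_1\\
\eps=1&[\theta,1]\times[0,\theta]&\text{from the top}&R_1,\ C_{3n-4},\dots,C_5,C_2\\
&[1,1+\theta]\times[0,\xi]&\text{from the left}&R_2,\ C_{3n-3},\dots,C_6,C_3\\\hline
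\end{array}
\end{equation}
The lists with decreasing indices have $n-1$ terms. Every tile contains a tile of the next level, so every tile meets $\K_\omega$. We call the step {\bf parabolic} if $\eps=1$ and $n=1$, that is, if $\eps=1$ and $\theta<1/2$.

\subsection{Position of the rectangles}
We mark the diagonal of $\cC$ from $(1,0)$ to $(0,1)$, and the bottom side of the rectangle. The charts carry these marks to all tiles. A rectangle is {\bf attached} to a square if its marked side contains an endpoint of the marked diagonal of the square. For instance $\cR_\theta$ is attached to $\cC$.

\begin{lemma}\label{l:attach}
Suppose that $k=0$, or that the step leading to level $k$ is not parabolic. Then each rectangle of level $k$ shares a long side with a square of level $k$. If moreover $\eps_k=1$, then each rectangle of level $k$ is attached to a square of level $k$.
\end{lemma}

\begin{proof}
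The case $k=0$ is clear. By means of the charts it is enough to treat $k=1$, provided each rectangle is paired with a square lying in the same piece $\cC$ or $\cR_\theta$. Recall that $\eps_1=1$ exactly when $n$ is odd.

$\bullet$ For $\eps=-1$ we take the pairs $(R_0,C_0)$, $(R_1,C_{3n-3})$ and $(R_2,C_{3n-2})$. Each has a common long side by \eqref{e:strips}. The first is the image of $(\cR_{\theta'},\cC)$ by $\chi_\omega$, and the third is the image of the second by one isometry. So only the second needs to be examined. The marked side of $R_0$ is on $x=0$, hence that of $R_1$ is $[n\theta,1]\times\{0\}$. Both branches of $T$ exchange the slopes $1$ and $-1$, so the marked diagonal of $C_i$ has slope $(-1)^{i+1}$. For odd $n$, the marked diagonal of $C_{3n-3}$ therefore ends at $(n\theta,0)$.

$\bullet$ For $\eps=1$ and $n\ge2$ we take the pairs $(R_i,C_{3n-5+i})$, $i=0,1,2$. Each is the image of the first by one isometry. The marked side of $R_0$ is its bottom side. Now only the branch on $\cR_\theta$ exchanges the slopes, so the marked diagonal of $C_{3n-5}$ has slope $(-1)^{n-1}$. For odd $n$ it ends at the lower left corner of $C_{3n-5}$, which is the lower right corner of $R_0$.
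\end{proof}

\begin{lemma}\label{l:run}
Let $\eps=1$ and $c=\lfloor1/\theta\rfloor$. The first $c-1$ steps are parabolic, and the tiles of level $c-1$ have diameter at most $3\theta$. Among these tiles:
\begin{itemize}
\item exactly one lies in $\cR_\theta$, and it contains the marked side of $\cR_\theta$;
\item each one lying in $\cC$ comes within $\theta$ of the marked diagonal of $\cC$, and each point of this diagonal is within $\theta$ of one of them.
\end{itemize}
\end{lemma}

\begin{proof}
A parabolic step lowers $1/\theta$ by one and keeps $\eps=1$. It produces the square $[0,\xi]\times[\theta,1]$, whose chart is a homothety, and three rectangles:
\[
R_0=[\xi,1]\times[\theta,1],\qquad R_1=[\theta,1]\times[0,\theta],\qquad R_2=[1,1+\theta]\times[0,\xi].
\]
Their marked sides lie on $y=\theta$, $x=1$ and $y=0$ respectively. The first two contain the point $(1,\theta)$, and the third is the marked side of $\cR_\theta$. Thus a rectangle keeps its marked side during parabolic steps.

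Put $z_i=(1-(i-1)\theta,i\theta)$. By induction, the tiles of level $c-1$ in $\cC$ are the square $[0,1-(c-1)\theta]\times[(c-1)\theta,1]$ and, for each $1\le i\le c-1$, two rectangles containing $z_i$. All sides are at most $1-(c-1)\theta<2\theta$. Finally, the point $(1-y,y)$ is within $\theta$ of $z_i$ if $(i-1)\theta\le y\le i\theta$, and it belongs to the square if $y\ge(c-1)\theta$.
\end{proof}

\section{The renormalization map}\label{s:ren}

\subsection{Acceleration along the continued fraction}
Put $x_j=[0;c_{j+1},c_{j+2},\dots]$ and $\delta_j=x_0\cdots x_{j-1}=1/(q_j+x_jq_{j-1})$. Thus
\[
\frac1{2q_j}\le\delta_j\le\frac1{q_j},\qquad \delta_j=c_{j+1}\delta_{j+1}+\delta_{j+2}.
\]
Let $u_{-1}=1$, let $u_0=3$ if $\eps=-1$ and $u_0=2$ if $\eps=1$, and let $u_j=\hat c_ju_{j-1}+u_{j-2}$. Then $\hat q_j\le u_j\le4\hat q_j$ for $j\geq 0$.

Define $k_0=0$, and $k_{j+1}=k_j+c_{j+1}-1$ if $v_j=\sB$, $k_{j+1}=k_j+1$ otherwise. The tiles of level $k_j$ form the {\bf generation $j$}. Let $N^c_j$ and $N^r_j$ be its numbers of squares and of rectangles.

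\begin{proposition}\label{p:gen}
Generation $j$ is described by the following table.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
v_j&\omega_{k_j}&\text{side of squares}&\text{width of rectangles}&2N^c_j&N^r_j\\\hline
\sA&(x_j,-1)&\delta_j&\delta_{j+1}&u_j-u_{j-1}&u_{j-1}\\
\sB&(x_j,1)&\delta_j&\delta_{j+1}&u_j&u_{j-1}\\
\sC&(1/(1+x_j),1)&\delta_j+\delta_{j+1}&\delta_j&u_{j-1}&u_j-u_{j-1}\\\hline
\end{array}
\]
If $v_j\ne\sB$, the step from generation $j$ to generation $j+1$ is not parabolic.
\end{proposition}

\begin{proof}
The table is correct for $j=0$. Assume it for $j$, put $c=c_{j+1}$, and count the tiles with \eqref{e:strips}.

$\bullet$ If $v_j=\sA$, then $\xi=x_j$ and $n=c$. The new parameter is $(x_{j+1},(-1)^{c+1})$ and the new side is $\delta_{j+1}$. We get $N^r_{j+1}=2N^c_j+N^r_j=u_j$ and $N^c_{j+1}=(2c-1)N^c_j+cN^r_j$. Hence $2N^c_{j+1}=(2c-1)u_j+u_{j-1}$. This is $u_{j+1}-u_j$ if $c$ is even, and $u_{j+1}$ if $c$ is odd.

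$\bullet$ If $v_j=\sB$, there are $c-1$ parabolic steps. They lead to the parameter $(1/(1+x_{j+1}),1)$ and to the side $\delta_j-(c-1)\delta_{j+1}=\delta_{j+1}+\delta_{j+2}$. Each keeps the number of squares and adds $2N^c_j=u_j$ rectangles. So $N^r_{j+1}=u_{j-1}+(c-1)u_j=u_{j+1}-u_j$.

$\bullet$ If $v_j=\sC$, then $\xi=x_j/(1+x_j)$ and $n=c+1$. The new parameter is $(x_{j+1},(-1)^c)$ and the new side is $\delta_{j+1}$. We get $N^r_{j+1}=u_j$ and $N^c_{j+1}=(2c+1)N^c_j+cN^r_j$. Hence $2N^c_{j+1}=2cu_j+u_{j-1}$. This is $u_{j+1}$ if $c$ is even, and $u_{j+1}-u_j$ if $c$ is odd.
\end{proof}

The states $\sA$ and $\sB$ are never entered from $\sB$. Hence Lemma \ref{l:attach} applies to generation $j$ whenever $v_j\ne\sC$.

\subsection{Comparison of the two continued fractions}
An {\bf edge} is a pair $(v,c)$; it leads from $v$ to $v\cdot c$. For a path $w$ with $m$ edges, starting at any state, we denote by $q(w)$ and $\hat q(w)$ the corresponding denominators $q_m$ and $\hat q_m$. As for all continuants,
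\begin{equation}\label{e:quasi}
q(w)q(w')\le q(ww')\le2q(w)q(w'),\qquad\text{and likewise for }\hat q .
\end{equation}

\begin{lemma}\label{l:low}
For a path with $m$ edges, $(4/3)^{\lfloor m/3\rfloor}\le\hat q(w)/q(w)\le3^m$.
\end{lemma}

\begin{proof}
As a function of one digit $c$, a continuant has the form $cK+K'$ with $0\le K'\le2K$. So replacing $c$ by $\hat c\in[c,3c]$ multiplies it by a factor in $[1,3]$, and this factor is at least $4/3$ if $\hat c\ge2c$. Among three consecutive edges, one at least has $\hat c\ge 2c$.
\end{proof}

\begin{proposition}\label{p:up}
There is $\eta_0>0$ such that every path $w=e_1\dots e_m$, with digits $c_1,\dots,c_m$, satisfies
\[
\hat q(w)\le6\,q(w)^{d^*}\prod_{i:\ e_i\ne(\sA,2)}(1+c_i)^{-\eta_0}.
\]
\end{proposition}

\begin{proof}
We construct what is called a sub-action in ergodic optimization. For $v=\sA,\sB,\sC$ respectively, put
\[
\tau_v=\sqrt2-1,\ 0.6,\ 0.7;\qquad \hat\tau_v=\sqrt5-2,\ 0.75,\ 0.3;\qquad \rho_v=1,\ 0.9,\ 0.53 .
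\]
Let $Q_j=q_j+\tau_{v_j}q_{j-1}$ and $\hat Q_j=\hat q_j+\hat\tau_{v_j}\hat q_{j-1}$. Suppose that $e=e_{j+1}$ leads from $v$ to $v'$, with digit $c$ and output $\hat c$. Then
\[
\frac{Q_{j+1}}{Q_j}=\frac{c+\tau_{v'}+y}{1+\tau_vy},\qquad
\frac{\hat Q_{j+1}}{\hat Q_j}=\frac{\hat c+\hat\tau_{v'}+\hat y}{1+\hat\tau_v\hat y},
\]
where $y=q_{j-1}/q_j$ and $\hat y=\hat q_{j-1}/\hat q_j$ lie in $[0,1]$. If $v=\sA$ then $\hat y\le1/3$, because every edge entering $\sA$ has output at least $3$. Let $f(e)$ be the minimum of the first fraction and $\hat f(e)$ the maximum of the second over these ranges. Both are attained at endpoints. Using $d^*>1.637$ we obtain the table below, where $f$ is rounded down and the last two rows are rounded up.
\[
\begin{array}{|c|c|cc|cc|cc|c|}\hline
vv'&\sA\sA&\sA\sB&\sA\sB&\sB\sC&\sB\sC&\sC\sA&\sC\sA&\sC\sB\\
c&2&1&3&1&2&1&3&2\\\hline
f&1+\sqrt2&1.6&3.252&1.6875&2.3125&1.414&2.596&2.117\\
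\hat f&2+\sqrt5&1.932&5.75&1.315&2.3&3.259&7.237&4.75\\
\hat f/f^{d^*}&1&0.896&0.84&0.56&0.584&1.85&1.52&1.40\\\hline
\end{array}
\]
For $c\ge2$ we have $f=(c+\tau_{v'}+1)/(1+\tau_v)$ and $\hat f=\hat c+\hat\tau_{v'}$. For fixed $v$ and $v'$, the output $\hat c$ is affine in $c$, with slope $p\in\{1,2\}$. So $\hat f/f^{d^*}$ is strictly decreasing in $c$ as long as
\[
p(c+\tau_{v'}+1)<d^*(\hat c+\hat\tau_{v'}).
\]
This inequality holds in the five columns with $c\ge2$, hence for all larger $c$.

Put $\zeta(e)=\hat f(e)f(e)^{-d^*}\rho_v/\rho_{v'}$. The table and the monotonicity give $\zeta(\sA,2)=1$, and $\zeta(e)<1$ for every other edge. Moreover $\zeta(e)=O(c^{1-d^*})$. So there is $\eta_0>0$ with $\zeta(e)\le(1+c)^{-\eta_0}$ for all $e\ne(\sA,2)$. Multiplying along the path, we get
\[
\hat q(w)\le\hat Q_m\le Q_m^{d^*}\,\frac{\rho_{v_m}}{\rho_{v_0}}\prod_i\zeta(e_i).
\]
We conclude with $Q_m\le2q(w)$ and $2^{d^*}/0.53<6$.
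\end{proof}

\section{A measure on the aperiodic set}\label{s:meas}

Consider the incidence matrices of \cite{BB},
\[
M(\theta,-1)=\begin{pmatrix}2n-1&2\\ n&1\end{pmatrix},\qquad M(\theta,1)=\begin{pmatrix}2n-1&2\\ n-1&1\end{pmatrix}.
\]
The first row counts the squares and the rectangles of level one in $\cC$. The second counts those in $\cR_\theta$.

\begin{lemma}\label{l:weights}
There is a unique sequence of nonnegative vectors with $\alpha_0+\beta_0=1$ and $\binom{\alpha_k}{\beta_k}=M(\omega_k)\binom{\alpha_{k+1}}{\beta_{k+1}}$. For $k=k_j$ we have $\beta_k\le\alpha_k\asymp1/\hat q_j$, and also $\alpha_k\le3\beta_k$ if $v_j\ne\sB$.
\end{lemma}

\begin{proof}
The matrix $M(\omega_0)\cdots M(\omega_{k_j-1})$ is unimodular and its column sums are $N^c_j$ and $N^r_j$. Its image of the positive cone therefore confines $\alpha_0$ to a closed interval of length $1/(N^c_jN^r_j)$. These intervals are nested and shrink to a point, which gives existence and uniqueness.

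The inequalities between $\alpha_k$ and $\beta_k$ follow by comparing the two rows of $M(\omega_k)$. Finally $N^c_j\alpha_k+N^r_j\beta_k=1$. If $v_j\neq\sB$, then $2N^c_j+N^r_j=u_j$ and $\beta_k\asymp\alpha_k$. If $v_j=\sB$, then $N^r_j\le2N^c_j=u_j$. In both cases $u_j\alpha_k\asymp1$.
\end{proof}

Give the {\bf weight} $\alpha_k$ to each square and $\beta_k$ to each rectangle of level $k$. The weight of a tile is the sum of the weights of the tiles of the next level inside it. So we may choose at random a decreasing sequence of tiles, in which each tile appears with probability equal to its weight. Let $\mu$ be the law of the intersection point. It is a probability measure on $\K_\omega$; we identify it with the measure of Theorem \ref{t:all} in Section \ref{ss:concl}.

The measure of a tile is at least its weight. The measure of a set is at most the total weight of the tiles of any given level which meet it.

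\section{Hausdorff dimension of the aperiodic set}\label{s:dim}

\subsection{Technical lemmas}
All implied constants in this section are absolute. Write $g=g_\omega$ and $\ell_j=\hat q_j/q_j\ge1$. The recurrences give $1/2\le\ell_{j+1}/\ell_j\le4$. On $[1/q_{j+1},1/q_j]$ the function $g(r)/r$ lies between $1/\ell_j$ and $1/\ell_{j+1}$. Since $q_{j+2}\ge2q_j$, we deduce that $g(r/2)\asymp g(r)$, and that
\begin{equation}\label{e:g}
g(r)\asymp\frac r{\ell_j}\asymp\frac{r}{\delta_{j+1}\,\hat q_{j+1}}\qquad\text{for }\delta_{j+1}\le r\le1/q_j .
\end{equation}

\begin{lemma}\label{l:scale}
Any ball of radius $\delta_j$ meets $O(1)$ tiles of generation $j$, and has measure $O(1/\hat q_j)$. If $z\in\K_\omega$, then $\mu(B(z,3\delta_j))\asymp1/\hat q_j$.
\end{lemma}

\begin{proof}
Call a tile of generation $j$ thick if it is a square or if $v_j=\sC$. A thick tile has area at least $\delta_j^2$, diameter less than $3\delta_j$, and weight $\asymp1/\hat q_j$. By Lemma \ref{l:attach}, any other tile shares a long side with a square, and their union has diameter less than $3\delta_j$. A square has at most four such neighbours.

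A comparison of areas now bounds the number of tiles which meet the ball, and Lemma \ref{l:weights} bounds its measure. If $z\in\K_\omega$, then $B(z,3\delta_j)$ contains a thick tile.
\end{proof}

\begin{lemma}\label{l:skel}
In each tile of generation $j$ one can choose at most two segments, of length at least $\delta_j$, so that their union $\Gamma_j$ is at Hausdorff distance at most $4\delta_{j+1}$ from $\K_\omega$.
\end{lemma}

\begin{proof}
Recall that the tiles of generation $j+1$ cover $\K_\omega$, and that each of them meets $\K_\omega$.

If $v_j\ne\sB$, these tiles fill the images of the strips \eqref{e:strips} by the charts of generation $j$. By Proposition \ref{p:gen} these images have width $\delta_{j+1}$ and length at least $\delta_j$. They are cut transversally into tiles whose sides are at most $\delta_{j+1}$. We take their middle lines.

If $v_j=\sB$, we take the marked diagonals of the squares, and we apply Lemma \ref{l:run} in each chart. The tiles of generation $j+1$ have diameter at most $3\delta_{j+1}$, and each point of $\Gamma_j$ is within $\delta_{j+1}$ of one of them. Those lying in a square of generation $j$ come within $\delta_{j+1}$ of $\Gamma_j$. The one lying in a rectangle contains the marked side of this rectangle, so it meets $\Gamma_j$ by Lemma \ref{l:attach}.
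\end{proof}

\subsection{Majoration and minoration of the measure of a ball}

\begin{proposition}\label{p:balls}
The measure $\mu$ satisfies \eqref{e:balls}.
\end{proposition}

\begin{proof}
Let $z\in\K_\omega$, choose $j$ with $\delta_{j+1}\le r\le\delta_j$, and put $\delta=\delta_{j+1}$.

$\bullet$ The set $\K_\omega\cap B(z,r)$ lies within $4\delta$ of $\Gamma_j\cap B(z,5r)$. By Lemma \ref{l:scale}, the latter consists of $O(1)$ segments of length at most $10r$. So $\K_\omega\cap B(z,r)$ is covered by $O(r/\delta)$ balls of radius $\delta$. Each has measure $O(1/\hat q_{j+1})$. By \eqref{e:g} we get $\mu(B(z,r))=O(g(r))$.

$\bullet$ The closed ball of centre $z$ and radius $5r$ contains a segment of $\Gamma_j$ of length $r$. On it we choose at least $r/(15\delta)$ points, at mutual distances at least $15\delta$. Each is within $4\delta$ of a point of $\K_\omega$. The balls of radius $3\delta$ around these points of $\K_\omega$ are disjoint, lie in $B(z,12r)$, and have measure $\asymp1/\hat q_{j+1}$. So $g(r)=O(\mu(B(z,12r)))$. We conclude with $g(r/12)\asymp g(r)$.
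\end{proof}

\begin{remark}
The majoration is the estimate that a lower bound on the dimension requires. It does not follow from the minoration of the measure of balls given in Section 6.3 of the arXiv version of \cite{BB}.
\end{remark}

\subsection{Conclusion}\label{ss:concl}

\begin{proof}[Proof of Theorem \ref{t:all}]
By Proposition \ref{p:balls}, a set of diameter $r$ has measure $O(g(r))$, and a maximal $r/2$-separated subset of $\K_\omega$ has $\asymp1/g(r)$ points. Hence, for every gauge $\psi$,
\begin{equation}\label{e:gauge}
H^\psi(\K_\omega)\asymp\liminf_{r\to0}\frac{\psi(r)}{g(r)} .
\end{equation}
In particular $H^g(\K_\omega)\asymp1$.

The same estimates show that the lower and upper limits of $\ln g(r)/\ln r$ are the two box dimensions. They are also the lower and upper local dimensions of $\mu$ at every point of $\K_\omega$, so they equal $\dim_H\K_\omega$ and $\dim_P\K_\omega$; see \cite[Chapter 2]{F}. For $1/q_{j+1}\le r\le1/q_j$ we have
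\[
\frac{\ln g(r)}{\ln r}=1+\frac{\ln\ell_j+O(1)}{\ln(1/r)} .
\]
Up to $o(1)$, this lies between $\ln\hat q_{j+1}/\ln q_{j+1}$ and $\ln\hat q_j/\ln q_j$, which are its values at the endpoints. The formulas for the dimensions follow.

By Lemma \ref{l:low}, $g(r)/r\to0$ as $r\to0$. So $\mu$ and $H^g$ vanish on segments. Hence $\mu(\cX_\omega)=1$, and the measure of a tile is exactly its weight. The parts of $\K_\omega$ in the interiors of two tiles of the same level and shape are isometric. By the uniqueness in Lemma \ref{l:weights}, the normalized restriction of $H^g$ agrees with $\mu$ on all tiles, so it equals $\mu$.

Finally, apart from the two top floors, $T$ sends each tile of level $k$ onto a tile of the same measure. The diameters and the weights of the tiles tend to zero with $k$. Hence $\int F\circ T\,d\mu=\int F\,d\mu$ for every continuous $F$.
\end{proof}

\begin{corollary}\label{c:range}
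We always have $1\le\dim_H\K_\omega\le\dim_P\K_\omega\le d^*$. Moreover $\dim_H\K_\omega=1$ if and only if $(\ln q_j)/j$ is unbounded.
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:all} with Lemma \ref{l:low} and Proposition \ref{p:up}.
\end{proof}

\begin{example}
For $\theta=e-2$ the dimension is $1$. For $\theta=(\sqrt5-1)/2$ and either sign, the outputs repeat the cycle $1,1,3$, and the dimension is $\ln(4+\sqrt{17})/\ln(2+\sqrt5)$. The parameters $([0;\overline{2n}],-1)$ and $([0;\overline{1,2n}],1)$ have outputs $\overline{4n}$ and $\overline{1,4n}$. This gives back the two formulas of \cite{BB} for the fixed points of $S$.
\end{example}

\section{Dependence on the parameter}\label{s:par}

Theorem \ref{t:all} expresses the dimension through a quotient of Birkhoff sums. We study it by the usual thermodynamic method; see \cite{PW,KU,IJ} for closely related spectra. The passage from the law of the iterated logarithm to Hausdorff measures follows \cite{PUZ}.

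\subsection{The pressure}
Let $\Sigma$ be the shift space of infinite paths of the automaton. We identify a path with the pair $(v_0,x)$. Any two states are joined by a path of four edges with digits in $\{1,2\}$, so $\Sigma$ is finitely primitive. The functions
\[
\varphi(v,x)=-\ln x,\qquad \hat\varphi(v,x)=-\ln h_v(x)
\]
are H\"older, and both are $\ln c_1+O(1)$. Their Birkhoff sums along a path $w$ are $\ln q(w)$ and $\ln\hat q(w)$, with an error of at most $\ln2$. Thus $-t\varphi-b\hat\varphi$ is summable exactly when $t+b>1$. Theorem \ref{t:MU} applies on this domain, and the pressure is
\[
P(t,b)=\lim_m\frac1m\ln\sum_{|w|=m}q(w)^{-t}\,\hat q(w)^{-b}.
\]
By Lemma \ref{l:low}, $P(t,b)$ differs from $P(t+b,0)$ by at most $|b|\ln3$. So, for fixed $b$, it decreases from $+\infty$ to $-\infty$ on $t>1-b$. Let $t(b)$ be its zero, let $m_b$ be the Gibbs measure of $-t(b)\varphi-b\hat\varphi$, and define
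\begin{equation}\label{e:Delta}
\Delta(d)=\frac12\inf_{b\in\mathbb R}\big(t(b)+bd\big),\qquad 1\le d\le d^* .
\end{equation}

Since each digit permutes the states, the product of the uniform measure on the states with the Gauss measure is invariant. It gives a mass $\asymp q(w)^{-2}$ to the cylinder of $w$. Hence $t(0)=2$, and this product is $m_0$.

\begin{lemma}\label{l:press}
The function $d(b)=\int\hat\varphi\,dm_b/\int\varphi\,dm_b$ is an analytic diffeomorphism from $\mathbb R$ onto $]1,d^*[$. The asymptotic variance $\sigma_b^2$ of $\hat\varphi-d(b)\varphi$ for $m_b$ is positive. The function $\Delta$ has the properties listed at the end of Theorem \ref{t:spec}.
\end{lemma}

\begin{proof}
By the implicit function theorem, $t$ is analytic, with $t'(b)=-d(b)$ and $t''(b)=\sigma_b^2/\int\varphi\,dm_b$. If $\sigma_b=0$, then $\hat\varphi/\varphi=d(b)$ at every fixed point of the shift. But at the path $(\sA,2n)^\infty$ this quotient is $d^*$ for $n=1$, and it tends to $1$ as $n\to\infty$. So $t''>0$.

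Fix $\tau>0$. For $b>0$, Lemma \ref{l:low} gives
\[
P(1+\tau-b,b)\le P(1+\tau,0)-\tfrac b3\ln\tfrac43,
\]
which is negative for large $b$. Since $t(b)+b>1$, it follows that $t(b)+b\to1$ as $b\to+\infty$.

For $b<0$, Proposition \ref{p:up} and the bound $q(w)\ge2^{(|w|-1)/2}$ give
\[
P(\tau-bd^*,b)\le-\frac\tau2\ln2+\ln\Big(1+3\sum_{c\ge1}(1+c)^{-\eta_0|b|}\Big),
\]
which is negative for large $|b|$. On the other hand, the paths $(\sA,2)^m$ show that $t(b)+bd^*\ge0$ for all $b$. So $t(b)+bd^*\to0$ as $b\to-\infty$.

By convexity of $t$, these two asymptotes give the range of $d(b)$. They also give $\Delta(1)=1/2$ and $\Delta(d^*)=0$. In the interior, $2\Delta(d(b))=t(b)+b\,d(b)$ and $\Delta'(d(b))=b/2$. So $\Delta$ is analytic and strictly concave, with maximum $\Delta(d(0))=1$. It is concave and upper semicontinuous on $[1,d^*]$, hence continuous there.
\end{proof}

\subsection{Proof of Theorem \ref{t:spec}}
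After Corollary \ref{c:range} and Lemma \ref{l:press}, it remains to study the level sets.

$\bullet$ {\it Majoration.} Let $Y_d$ be the set of $\theta$ for which $d$ is a limit point of $\ln\hat q_j/\ln q_j$. Fix $b\in\mathbb R$ and $\eta>0$, and put $\tau=t(b)+bd+2\eta>0$. If $\theta\in Y_d$, infinitely many initial paths $w$ of $(v_0,\theta)$ satisfy
\[
q(w)^{-\tau}\le q(w)^{-t(b)-\eta}\,\hat q(w)^{-b}.
\]
The right side is summable over all finite paths, because $P(t(b)+\eta,b)<0$. The parameters which begin with $w$ lie in an interval of length at most $q(w)^{-2}$. So $H^{\tau/2}(Y_d)=0$, and $\dim_HY_d\le\Delta(d)$. This gives both upper bounds.

$\bullet$ {\it Minoration.} We claim that for $d\in[1,d^*]$ and $\eta>0$ there are $L\ge1/\eta$ and a finite nonempty set $W$ of loops at $\sA$, all of the same length, such that for $w\in W$
\[
|\ln q(w)-L|\le\eta L,\qquad |\ln\hat q(w)-dL|\le\eta L,\qquad \ln\#W\ge(2\Delta(d)-\eta)L .
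\]
By continuity of $\Delta$ we may assume that $d=d(b)$. Put $\lambda=\int\varphi\,dm_b$. By Birkhoff's theorem, the paths of length $m$ with $\ln q=m\lambda+o(m)$ and $\ln\hat q=md\lambda+o(m)$ carry at least half of $m_b$. They are finite in number, since $q$ is bounded on them. By the Gibbs property each has measure $\exp(-2\Delta(d)m\lambda+o(m))$. We make them loops at $\sA$ by adding at each end four edges with digits in $\{1,2\}$. By \eqref{e:quasi}, the claim holds with $L=m\lambda$ and $m$ large.

Let $W_k$ and $L_k$ be given by the claim with $\eta=1/(k+1)$, where $d=d_1$ for odd $k$ and $d=d_2$ for even $k$. Choose integers $N_k$ with
\[
N_kL_k\ge k\Big(L_{k+1}+\sum_{i<k}N_iL_i\Big).
\]
Fix any path from $v_0$ to $\sA$. Follow it by $N_1$ loops of $W_1$, then $N_2$ loops of $W_2$, and so on. Let $Y$ be the set of parameters obtained in this way.

Let $\Lambda_p$ be the sum of the numbers $L$ over the first $p$ loops, and $\hat\Lambda_p$ the sum of the numbers $dL$. Then $p=o(\Lambda_p)$ and $\Lambda_{p+1}/\Lambda_p\to1$, and the lower and upper limits of $\hat\Lambda_p/\Lambda_p$ are $d_1$ and $d_2$. By \eqref{e:quasi}, after $p$ loops we have $\ln q\sim\Lambda_p$ and $\ln\hat q\sim\hat\Lambda_p$, uniformly on $Y$. The sequences $q_j$ and $\hat q_j$ are monotone. So Theorem \ref{t:all} gives the dimensions $d_1$ and $d_2$ for every $\theta\in Y$. The initial path being arbitrary, the level set is dense.

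Now choose the loops uniformly and independently, and put $\Delta_0=\min(\Delta(d_1),\Delta(d_2))$. The intervals determined by the first $p$ loops have disjoint interiors, length $e^{-(2+o(1))\Lambda_p}$, and probability at most $e^{-(2\Delta_0-o(1))\Lambda_p}$. Given a small $r$, take the largest $p$ for which they all have length at least $r$. Then $\ln(1/r)\sim2\Lambda_p$. An interval of length $r$ meets at most three of them, so it has probability at most $r^{\Delta_0-o(1)}$. The mass distribution principle gives $\dim_HY\ge\Delta_0$. \qed

\subsection{Almost every parameter}
We prove Theorem \ref{t:ae}, apart from the numerical bounds. We have $\lambda:=\int\varphi\,dm_0=\pi^2/(12\ln2)$. By Birkhoff's theorem, $\ln q_j\sim j\lambda$ and $\ln\hat q_j/\ln q_j\to d(0)$ for almost every $\omega$. The form of $m_0$ shows that $d(0)$ is the integral $\bs$ of the statement.

Since $\bs>1$, the function $\psi_\kappa(r)/r$ is increasing near $0$. So \eqref{e:g} and \eqref{e:gauge} give
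\[
H^{\psi_\kappa}(\K_\omega)\asymp\liminf_j\hat q_j\,\psi_\kappa(1/q_j).
\]
The law of the iterated logarithm for $\hat\varphi-\bs\varphi$ gives, almost surely,
\[
\liminf_j\frac{\ln\big(\hat q_j\,\psi_\kappa(1/q_j)\big)}{\sqrt{j\ln\ln j}}=\kappa\sqrt\lambda-\sigma_0\sqrt2 .
\]
We take $\kappa_0=\sigma_0\sqrt{2/\lambda}$, which is positive by Lemma \ref{l:press}.

\section{Numerical values}\label{s:num}

\subsection{Notations}
Let $G$ be the Gauss map and $d\gamma=dx/(1+x)$. Let $i_v(c)$ be the output of the unique edge with digit $c$ which enters $v$. Thus $i_\sA(c)=o(\sC,c)$, $i_\sB(c)=o(\sA,c)$ and $i_\sC(c)=c$. From the relation
\begin{equation}\label{e:h}
h_v(x)=\frac1{o(v,c_1)+h_{v\cdot c_1}(Gx)}
\end{equation}
we obtain $\pi^2\bs/4=J_0+J$, where
\[
J_0=\sum_v\int\ln i_v(c_1)\,d\gamma,\qquad J=\sum_v\int\ln\Big(1+\frac{h_v(Gx)}{i_v(c_1)}\Big)d\gamma .
\]
With Khinchin's constant $K_0=2.6854520\ldots$ we have
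\[
J_0=3\ln2\ln K_0+2(\ln2)^2+\sum_{c\text{ odd}}\ln\Big(1+\frac1{c(c+2)}\Big)\ln\Big(1-\frac1{4c^2}\Big).
\]
Stopping at $c=9$ gives $2.930106\ldots$. Each further term is negative and at most $1/(4c^4)$ in absolute value, so together they remove less than $1/24000$. Hence
\begin{equation}\label{e:J0}
2.93006<J_0<2.93011 .
\end{equation}

For $a\in[0,1]$, let $\nu_a$ be the probability measure on $[0,1]$ with density $(1+a)/(1+ax)^2$, and $\E_a$ its expectation. We use the following classical facts, each a direct computation; see \cite[Chapter 1]{IK}.
\begin{itemize}
\item We have $\nu_a(c_1\ge c)=(1+a)/(c+a)$. Given $c_1=c$, the law of $Gx$ is $\nu_{1/(c+a)}$.
\item We have $\gamma=\int\nu_a\,d\gamma(a)$, and $\gamma(c_1\ge c,\ c_2\ge c')=\ln(1+1/(cc'))$.
\item The expectation of an increasing function of $x$ decreases with $a$. This remains true after conditioning on an interval.
\end{itemize}
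We group the digits into seven {\bf classes} $1,\dots,6,*$, where $*$ stands for all $c\ge7$. We write $\nu_a(c)$ and $\gamma(c,c')$ for the measures of the sets on which the first digit, or the first two digits, have the given classes.

\subsection{Reduction to finite sums}

\begin{lemma}\label{l:tail}
For $a\in[0,1]$ and $-1\le t\le3$,
\[
\frac1{15+t}\le\E_a\Big[\frac1{c_1+t}\,\Big|\,c_1\ge7\Big]\le\frac1{13+t}.
\]
\end{lemma}

\begin{proof}
It suffices to take $a=0$ for the upper bound and $a=1$ for the lower bound. The series telescope to $1/12$ for $(a,t)=(0,-1)$, and to $1/18$ for $(a,t)=(1,3)$. Now $1/(c+t)$ is a concave function of $1/(c-1)$ and a convex function of $1/(c+3)$. Jensen's inequality concludes.
\end{proof}

We use the following constants.
\[
\begin{array}{|c|ccc|c|cc|cc|}\hline
v&y^-_v&y'_v&y^+_v&n_v&k^-_v(*)&k^+_v(*)&i^-_v(*)&i^+_v(*)\\\hline
\sA&0.28&0.38&0.44&3&25&31&26&31\\
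\sB&0.36&0.50&0.57&1&13&16&25&30\\
\sC&0.16&0.20&0.22&1&26&32&13&15\\\hline
\end{array}
\]
Here $n_v$ is the least output of an edge entering $v$. For $c\le6$ we put $i^\pm_v(c)=i_v(c)$ and $k^\pm_v(c)=o(v,c)+y^\pm_{v\cdot c}$, with the exception $k^+_v(1)=o(v,1)+y'_{v\cdot1}$.

\begin{lemma}\label{l:sur}
For every state $v$, every class $c$ and all $a,t\in[0,1]$,
\begin{equation}\label{e:P}
\frac1{k^+_v(c)+t}\le\E_a\Big[\frac{h_v}{1+th_v}\,\Big|\,c_1\text{ has class }c\Big]\le\frac1{k^-_v(c)+t}.
\end{equation}
\end{lemma}

\begin{proof}
Start from the constant functions $y^-_v$ and iterate \eqref{e:h}. This gives functions with values in $]0,1]$ which converge to the $h_v$. It suffices to prove \eqref{e:P} for these iterates, which we still denote by $h_v$. Consider also the property
\begin{equation}\label{e:Q}
\frac1{k+y^+_v}\le\E_a\Big[\frac1{k+h_v}\Big]\le\frac1{k+y^-_v}\qquad(k\ge n_v,\ 0\le a\le1),
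\end{equation}
with $y^+_v$ replaced by $y'_v$ when $a\ge1/2$. It holds for the initial constants.

If \eqref{e:Q} holds for one iterate, then \eqref{e:P} holds for the next. For $c\le6$, take $k=o(v,c)+t$, and note that $1/(c+a)\ge1/2$ when $c=1$. For the class $*$, use Lemma \ref{l:tail} and the bounds
\[
2c_1-1\le1/h_\sA\le2c_1+1,\qquad c_1\le1/h_\sB\le c_1+1,\qquad 2c_1\le1/h_\sC\le2c_1+2 .
\]

It remains to show that \eqref{e:P} implies \eqref{e:Q} for the same iterate. The following sums have seven terms each, and are rounded to four decimals.
\[
\begin{array}{|l|ccc|}\hline
&\sA&\sB&\sC\\\hline
\sum_c\nu_0(c)/k^-_v(c)&0.4394&0.5679&0.2185\\
\sum_c\nu_{1/2}(c)/k^-_v(c)&0.3742&0.4974&0.1955\\
\sum_c\nu_1(c)/(k^+_v(c)+1/n_v)&0.2569&0.2671&0.1389\\\hline
\end{array}
\]
Since $k^\pm_v(c)$ increases with $c$, the same sums taken with $\nu_a$ decrease with $a$. By \eqref{e:P} with $t=0$, the first two rows give $\E_ah_v\le y^+_v$ for all $a$, and $\E_ah_v\le y'_v$ for $a\ge1/2$. Jensen's inequality then gives the lower bounds in \eqref{e:Q}.

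The third row exceeds $y^-_v/(1+y^-_v/n_v)$. By \eqref{e:P} with $t=1/n_v$, this gives the upper bound in \eqref{e:Q} for $k=n_v$. For $k>n_v$, the quantity $1/(k+h)$ is an increasing concave function of $1/(n_v+h)$, and we apply Jensen's inequality again.
\end{proof}

\begin{proposition}
We have $J^+\le J\le J^-$, where the sums run over states and classes:
\[
J^\pm=\sum_{v,c'}J^\pm_v(c'),\qquad J^\pm_v(c')=\sum_c\gamma(c,c')\ln\Big(1+\frac1{i^\pm_v(c)\,k^\pm_v(c')}\Big).
\]
\end{proposition}

\begin{proof}
Under $\gamma$, the law of $Gx$ given $c_1$ is a mixture of the $\nu_a$. We integrate \eqref{e:P} over $0\le t\le1/i_v(c_1)$. This bounds $J$ on both sides by the integrals in which $h_v(Gx)$ is replaced by $1/k^\pm_v(c')$, where $c'$ is the class of $c_2$.

The law of $(c_1,c_2)$ is symmetric. So the law of $c_1$ given $c'$ is also a mixture of its laws under the $\nu_a$. We write $\ln(1+1/(ik))=\int_0^{1/k}dt/(i+t)$. Lemma \ref{l:tail} then allows us to replace $i_v(c_1)$ by $i^\pm_v(*)$ on the class $*$.
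\end{proof}

\subsection{End of the proof of Theorem \ref{t:ae}}
Each $J^\pm_v(c')$ is a sum of seven explicit terms. The table gives these sums in units of $10^{-5}$, with an error of less than one unit.
\[
\begin{array}{|c|rrrrrrr|}\hline
c'&1&2&3&4&5&6&*\\\hline
J^+_\sA&3535&551&249&106&65&37&99\\
J^+_\sB&8281&2233&919&466&268&168&455\\
J^+_\sC&4046&1356&486&274&145&98&259\\\hline
J^-_\sA&3896&574&259&109&67&38&124\\
J^-_\sB&8541&2293&937&473&271&170&557\\
J^-_\sC&4177&1421&498&281&147&99&319\\\hline
\end{array}
\]
The two totals are $24096$ and $25251$. Allowing $21$ units of error, we get $0.24075\le J\le0.25272$. With \eqref{e:J0} this gives $3.17081<\pi^2\bs/4<3.18283$, and therefore $1.285<\bs<1.290$. \qed

\appendix
\section{Background on Gibbs measures}
A one-sided Markov shift on a countable alphabet is {\bf finitely primitive} if there is a finite set of words of equal length such that any two letters can be joined by one of them. A function $f$ is {\bf H\"older} if its oscillation on cylinders of length $m\ge1$ is $O(\rho^m)$ for some $\rho<1$. It is {\bf summable} if $\sum_e\exp\sup_{[e]}f<\infty$, the sum being over the letters. Writing $S_mf$ for the Birkhoff sums, its {\bf pressure} is
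\[
P(f)=\lim_m\frac1m\ln\sum_{|w|=m}\exp\sup_{[w]}S_mf .
\]

\begin{theorem}[{\cite[Chapter 2 and Section 4.8]{MU}}]\label{t:MU}
Let $f_1,f_2$ be H\"older functions on a finitely primitive shift. Suppose that $f=t_1f_1+t_2f_2$ is summable for all $(t_1,t_2)$ in an open set $U$. Then the following holds on $U$.
\begin{enumerate}
\item There is a unique invariant probability measure $m_f$ such that $m_f([w])$ is comparable to $\exp(S_mf(x)-mP(f))$, uniformly in the words $w$ of any length $m$ and in $x\in[w]$. This {\bf Gibbs measure} is ergodic, and $f_1,f_2$ have moments of all orders.
\item The pressure is real analytic in $(t_1,t_2)$. Let $F=y_1f_1+y_2f_2$. The first derivative of the pressure in the direction $(y_1,y_2)$ is $\int F\,dm_f$. The second is the asymptotic variance $\sigma^2=\lim_m\frac1m\operatorname{Var}(S_mF)$.
\item If $\sigma=0$, the average of $F$ on every periodic orbit is $\int F\,dm_f$. If $\sigma>0$, then almost surely
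\[
\liminf_m\frac{S_mF-m\int F\,dm_f}{\sqrt{m\ln\ln m}}=-\sigma\sqrt2 .
\]
\end{enumerate}
\end{theorem}

\end{document}
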